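\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{remark}[theorem]{\sc Remark}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\Fqn{\mathbb{F}_{q^n}}
\def\cB{\mathcal{B}}

\begin{document}

\title{Splashes and linear sets: a direct proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavrauw and Zanella showed that the splashes of $q$-subgeometries of $\PG(r-1,q^n)$ on a line are the
$\Fq$-linear sets of rank $r$ of that line. Their proof dualizes the theorem of Lunardon and Polverino on
projections of subgeometries. We obtain both implications from the linearity of a $2\times2$ determinant,
with no appeal to a dual space, a projection or an earlier result. The same identity gives the weights of the points
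and the correspondence between clubs and tangent splashes. We also note that the linear sets consisting of a single
point, and no others, must be excluded from the statement.

A.M.S. CLASSIFICATION: 51E20
\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Let $\pi_0$ be a subgeometry of order $q$ of $\PG(r-1,q^n)$. The extended hyperplanes of $\pi_0$ cut out a
set of points on a line $l_\infty$, called the {\it splash} of $\pi_0$ on $l_\infty$. Barwick and Jackson
studied these sets for subplanes of $\PG(2,q^3)$, and identified them with linear sets of rank three
\cite{BaJa15,BaJa16}. For arbitrary $r$ and $n$, the equivalence of splashes and linear sets is due to Lavrauw and
Zanella \cite[Theorem 3.1]{LaZa15}. It has since been used, for instance, in the study of linear sets of
pseudoregulus type \cite{CsZa16}.

The proof in \cite{LaZa15}, which is the only one for the general case that we know to be in print, sets $r=2$ aside and
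passes to the dual space, where a splash becomes a projected subgeometry. Each implication then rests on the
corresponding half of the theorem of Lunardon and Polverino \cite{LuPo04}, which describes linear sets as projections of
subgeometries. For the converse, a further projection from an auxiliary $(r-3)$-dimensional subspace brings the
splash back to the given line. The purpose of this note is to replace all of these steps by one formula: if
$u_1,\ldots,u_r$ is a basis of the $\Fq$-subspace defining the linear set, then
\[
  x\mapsto\bigl(\det(u_1,x),\ldots,\det(u_r,x)\bigr)
\]
is the required embedding of the line. Since every embedding has this shape, the two implications are
proved together.

The idea of reading one matrix both by rows and by columns is borrowed from coding theory. It underlies
the connection between linear sets and rank-metric codes, see Sheekey \cite{Sh16} and Sheekey and Van de Voorde
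\cite{ShVa20}. Closest to our argument are Randrianarisoa's correspondence between codes and $q$-systems
\cite[Theorem 2]{Ra20} and the accompanying formula for the rank of a codeword \cite[Lemma 3.7]{AlBoNeRa22}.
Equation (\ref{eqn:weight}) below is the two-dimensional case of that formula, up to a change of coordinates,
and the equivalence could also be deduced from those results. For one particular line of $\PG(2,q^3)$, the splash was computed
in coordinates in \cite[Section 3]{BaJa16}. What we add is the direct argument for all $r$ and $n$, which uses
none of the results just mentioned.

The note is organized in the following way. Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:equiv} we prove
the equivalence (Theorem \ref{thm:equivalence}), discuss the case of a single point, and read off the weights.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a prime power and $r,n>1$. We write $\langle\,\cdot\,\rangle_q$ and
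$\langle\,\cdot\,\rangle$ for the span over $\Fq$ and over $\Fqn$, respectively.

A {\it $q$-subgeometry} $\pi_0$ of $\PG(r-1,q^n)$ consists of the points having coordinates in $\Fq$ with
respect to some frame. In these coordinates the {\it extended hyperplanes} of $\pi_0$ are
\[
  H_c:\ c_1X_1+\cdots+c_rX_r=0,\qquad c=(c_1,\ldots,c_r)\in\Fq^r\setminus\{0\}.
\]
The {\it splash} $S(\pi_0,l_\infty)$ is defined when the line $l_\infty$ lies in no $H_c$, and it is then the set of
all points $l_\infty\cap H_c$. It is {\it tangent}, with {\it centre} $T$, if $l_\infty\cap\pi_0=\{T\}$.

The points of $\PG(1,q^n)$ are the one-dimensional subspaces of $\Fqn^2$, and an {\it embedding} of this line in
$\PG(r-1,q^n)$ is induced by an injective $\Fqn$-linear map $\Fqn^2\to\Fqn^r$.
An {\it $\Fq$-linear set of rank $r$} of $\PG(1,q^n)$ is a set
\[
  \cB(U)=\{\langle u\rangle~:~u\in U\setminus\{0\}\},
\]
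where $U$ is an $r$-dimensional $\Fq$-subspace of $\Fqn^2$. This is the vector form of the definition by field
reduction used in \cite{LaZa15}. The {\it weight} of a point $\langle x\rangle$, with respect to $U$, is
$\dim_{\Fq}(U\cap\langle x\rangle)$. The linear set is {\it scattered} if all its points have weight one, and it is a
{\it club} if $r\ge3$ and some point has weight $r-1$.

For $u=(a,b)$ and $x=(s,t)$ in $\Fqn^2$, put $\det(u,x)=at-bs$. Clearly every linear form on $\Fqn^2$
is $\det(u,\cdot)$ for some $u$. Moreover, if $u$ and $x$ are non-zero, then $\det(u,x)=0$ precisely when
$\langle u\rangle=\langle x\rangle$.

\section{Equivalence of splashes and linear sets}\label{sec:equiv}

\begin{theorem}[{\cite[Theorem 3.1]{LaZa15}}]\label{thm:equivalence}
Let $r,n>1$. Every splash of a $q$-subgeometry of $\PG(r-1,q^n)$ on a line is an $\Fq$-linear set of rank $r$.
Conversely, every $\Fq$-linear set $S$ of rank $r$ of $l_\infty=\PG(1,q^n)$, other than a single point, equals
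$S(\pi_0,l_\infty)$ for a suitable embedding of $l_\infty$ in $\PG(r-1,q^n)$ and a suitable $q$-subgeometry $\pi_0$.
\end{theorem}

\begin{proof}
Take coordinates for $\pi_0$ as in Section \ref{sec:prelim}. Given $u_1,\ldots,u_r\in\Fqn^2$, define
\[
  \varphi(x)=\bigl(\det(u_1,x),\ldots,\det(u_r,x)\bigr),\qquad x\in\Fqn^2,
\]
and put $u_c=c_1u_1+\cdots+c_ru_r$ for $c\in\Fq^r$. Substituting $\varphi(x)$ in the equation of $H_c$ gives
\begin{equation}\label{eqn:key}
  c_1\det(u_1,x)+\cdots+c_r\det(u_r,x)=\det(u_c,x).
\end{equation}
Hence, if $\varphi$ is injective and is used to identify $\PG(1,q^n)$ with a line $l_\infty$ of $\PG(r-1,q^n)$, then
\begin{equation}\label{eqn:meet}
  l_\infty\cap H_c=
  \begin{cases}
    \langle u_c\rangle&\text{if }u_c\neq0,\\
    l_\infty&\text{if }u_c=0.
  \end{cases}
\end{equation}

\noindent
{\bf A.} Suppose that $S=S(\pi_0,l_\infty)$. Parametrize $l_\infty$ by an injective linear map $\Fqn^2\to\Fqn^r$. Its
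$r$ coordinates are linear forms, so it is the map $\varphi$ for some $u_1,\ldots,u_r$. As no $H_c$ contains
$l_\infty$, (\ref{eqn:meet}) shows that $u_c\ne0$ for all $c\neq0$. Thus $U=\langle u_1,\ldots,u_r\rangle_q$ has
dimension $r$, and $S=\cB(U)$ by (\ref{eqn:meet}).

\medskip
\noindent
{\bf B.} Suppose that $S=\cB(U)$ has rank $r$ and is not a single point. Let $u_1,\ldots,u_r$ be an $\Fq$-basis of $U$.
The map $\varphi$ is injective, since $\varphi(x)=0$ with $x\ne0$ would put every $u_i$ in $\langle x\rangle$ and
give $S=\{\langle x\rangle\}$. As $u_c\neq0$ for all $c\neq0$, (\ref{eqn:meet}) shows that no $H_c$ contains
$l_\infty$ and that $S(\pi_0,l_\infty)=\cB(U)=S$.
\end{proof}

\begin{remark}
The exception of a single point is not written in \emph{\cite[Theorem 3.1]{LaZa15}}, but it cannot be avoided.
For $r\le n$, a point $\langle x\rangle$ equals $\cB(U)$ for any $r$-dimensional $\Fq$-subspace $U$ of $\langle x\rangle$.
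On the other hand, a splash is never a single point: any given point of $l_\infty$ is missed by one of the hyperplanes
$X_i=0$, which therefore meets $l_\infty$ in a different point. The restriction is implicit in \emph{\cite{LaZa15}},
because the theorem of Lunardon and Polverino applied there requires the linear set to span the line. For $r>n$ it
holds automatically.
\end{remark}

\begin{remark}
The embedding in the converse may be prescribed in advance. Indeed, any two embeddings differ by a projectivity of
$\PG(r-1,q^n)$, and it suffices to apply this projectivity to $\pi_0$. Note also that the proof of
Theorem \ref{thm:equivalence} remains valid when $\Fq\subset\Fqn$ is replaced by any extension of fields.
\end{remark}

The description of the weights in \cite[Theorem 3.2]{LaZa15} and the equivalence of $(i)$ and $(ii)$ in
\cite[Theorem 4.1]{LaZa15} follow from the same identity.

\begin{cor}
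Let $S=S(\pi_0,l_\infty)=\cB(U)$, with $U$ as in either part of the proof of Theorem \ref{thm:equivalence}, and let
$P$ be a point of $S$ of weight $j$ with respect to $U$.
\begin{itemize}
\item[(i)] Exactly $(q^j-1)/(q-1)$ extended hyperplanes of $\pi_0$ contain $P$. In particular, $S$ is scattered if and
only if each of its points lies on just one of them.
\item[(ii)] If $r\ge3$, then $j=r-1$ if and only if $S(\pi_0,l_\infty)$ is tangent with centre $P$.
Hence the clubs are precisely the tangent splashes.
\end{itemize}
\end{cor}

\begin{proof}
Write $P=\langle x\rangle$ and $\varphi(x)=(y_1,\ldots,y_r)$. By (\ref{eqn:key}), the isomorphism $c\mapsto u_c$
from $\Fq^r$ to $U$ maps $\{c\in\Fq^r:\sum c_iy_i=0\}$ onto $U\cap\langle x\rangle$. So this space of vectors $c$ has
dimension $j$, which proves $(i)$. It is the kernel of $c\mapsto\sum c_iy_i$, whence
\begin{equation}\label{eqn:weight}
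  j=r-\dim_{\Fq}\langle y_1,\ldots,y_r\rangle_q .
\end{equation}
Therefore $j=r-1$ if and only if all $y_i$ are $\Fq$-multiples of one element, that is, $P\in\pi_0$. For $r\geq3$,
any two points of $\pi_0$ lie in a common $H_c$, so $l_\infty$ contains at most one point of $\pi_0$. This gives the first
assertion in $(ii)$. The second follows, since a club has more than one point and so part B applies to it.
\end{proof}

\end{document}
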